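# A short proof of the pointwise Skorokhod decomposition for reflected diffusions with singular drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baur and Grothaus proved that the reflected $\mathcal L^p$-strong Feller diffusion of a gradient Dirichlet form has a Skorokhod decomposition from every point of an explicit set. We prove their theorem, under the same hypotheses, with one calculus lemma and Doob's inequality. The lemma gives explicit small functions with a prescribed conormal derivative. Subtracting two of them constructs the boundary local time. Subtracting one of them from a test function gives the decomposition.

## 1. The theorem

Let $\Omega\subset\mathbb R^d$ be open, $d\ge2$, and let $\mu=\varrho\,dx$. The hypotheses of [2] are as follows.

* $A=(a_{ij})\in C^1(\overline\Omega)$ is symmetric and positive definite at each point.
* $\varrho\in C(\overline\Omega)$ is positive a.e., $\sqrt\varrho\in H^{1,2}_{\rm loc}(\overline\Omega)$, and $|\nabla\varrho|/\varrho\in L^p_{\rm loc}(\{\varrho>0\},\mu)$ for some $p\ge2$ with $p>d/2$.
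* $\partial\Omega$ is $C^2$ along a relatively open subset $\Gamma_2$, and $\partial\Omega\setminus\Gamma_2$ has capacity zero for the reflecting Dirichlet form $\mathcal E(u,v)=\int_\Omega(A\nabla u,\nabla v)\,d\mu$.

Put
$$E=(\Omega\cup\Gamma_2)\cap\{\varrho>0\},\qquad \Gamma=E\cap\partial\Omega .$$
The set $E$, called $E_1$ in [2], is relatively open in $\overline\Omega$. Functions in $C_c^k(E)$ need not vanish on $\Gamma$. Let $n$ be the outward unit normal and $\nu$ the surface measure on $\Gamma$. Write
$$Lu=\sum_{i,j}a_{ij}\partial_i\partial_ju+(b,\nabla u),\qquad b_i=\sum_j\Big(\partial_ja_{ij}+a_{ij}\frac{\partial_j\varrho}{\varrho}\Big),\qquad a(u)=(A\nabla u,\nabla u).$$
We fix a finite Borel version of $b\in L^p_{\rm loc}(E,\mu)$.

The theorem concerns the diffusion $(X_t,\mathcal F_t,\mathbb P_x)_{x\in E}$ associated with $\mathcal E$ in the earlier paper [1]. It has lifetime $\zeta$ and cemetery $\Delta$, and the filtration is the usual completed one. Functions are set to $0$ at $\Delta$. The process comes with the following properties, proved in [1] and recalled as the starting point of [2, §1].

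* **(P1)** The paths are continuous on $[0,\infty)$ in the one-point compactification $\overline\Omega\cup\{\Delta\}$, and $X_t\in E$ for $t<\zeta$.
* **(P2)** The semigroup $P_t$ is $\mu$-symmetric. For $t,\alpha>0$, both $P_t$ and the resolvent $R_\alpha$ map $\mathcal L^p(\mu)$ into $C(E)$.
* **(P3)** Let $\mathcal N=\{u\in C_c^2(E):(A\nabla u,n)=0\text{ on }\Gamma\}$. For $u\in\mathcal N$ and every $x\in E$, the process $M^u_t=u(X_t)-u(X_0)-\int_0^tLu(X_s)\,ds$ is a $\mathbb P_x$-martingale.

By (P2), $P_t(x,\cdot)\ll\mu$ for every $x\in E$ and $t>0$. Indeed, if $\mu(N)=0$, then $P_t1_N$ is continuous and vanishes a.e.

An additive functional is *strict* if its defining properties hold on one shift-invariant set that has full $\mathbb P_x$-measure for every $x\in E$. A positive one is finite before $\zeta$ but may be infinite from $\zeta$ on.

**Theorem** (Baur and Grothaus [2]). *There is a strict positive continuous additive functional $\ell$ with the following properties.*

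**(a)** *It increases only when $X\in\Gamma$, and its Revuz measure is $\nu$. That is, for Borel $f,g\ge0$,*
$$\mathbb E_{f\mu}\int_0^tg(X_s)\,d\ell_s=\int_0^t\!\!\int_\Gamma g\,P_sf\,d\nu\,ds.\tag{1}$$

**(b)** *For $u\in C_c^2(E)$, the processes*
$$N^u_t=\int_0^tLu(X_s)\,ds-\int_0^t\big(\varrho\,(A\nabla u,n)\big)(X_s)\,d\ell_s,\qquad M^u_t=u(X_t)-u(X_0)-N^u_t$$
*are strict finite continuous additive functionals. Under every $\mathbb P_x$, $x\in E$, the process $N^u$ has integrable variation on bounded intervals, and $M^u$ is a square-integrable martingale with $\langle M^u\rangle_t=2\int_0^ta(u)(X_s)\,ds$.*

**(c)** *For every $x\in E$, $\mathbb P_x$-almost surely,*
$$X_t=X_0+\int_0^tb(X_s)\,ds-\int_0^t(\varrho An)(X_s)\,d\ell_s+M_t,\qquad t<\zeta.\tag{2}$$
*The integrals converge absolutely. The process $M$ is a continuous local martingale up to $\zeta$, with $\langle M^i,M^k\rangle_t=2\int_0^ta_{ik}(X_s)\,ds$. The integrals and $M$ are strict additive functionals up to $\zeta$.*

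**(d)** *Suppose that the process is conservative and that $A=\sigma\sigma^\top$ with $\sigma$ a Borel field of $d\times r$ matrices. For every initial law $\mu_0$ on $E$, an extension of the probability space carries an $r$-dimensional Brownian motion $W$ such that (2) holds for all $t\geq0$ with $M_t=\sqrt2\int_0^t\sigma(X_s)\,dW_s$.*

## 2. Previous work and what is new

Chen [4] and Trutnau [15] obtained Skorokhod decompositions for quasi-every starting point. Decompositions from every point were obtained by Bass and Hsu [3] and by Fukushima and Tomisaki [6], without singular drift. Shin and Trutnau [13] treat singular drifts under complementary hypotheses, using kernel estimates and the strict Fukushima decomposition. Grothaus and Voßhall [8] obtain pointwise solutions on bounded domains by time-changing sticky diffusions.

For the theorem as stated, the simplest proof I know in the literature is that of [2]. It has three stages.

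1. It bounds the potentials of surface measure, using trace theorems, duality of Sobolev spaces, boundary elliptic regularity, Sobolev embedding and a maximum principle.
2. It obtains $\ell$ from the existence theorems for strict additive functionals [5, Theorems 5.1.6 and 5.1.7].
3. It identifies $N^u$ and $\langle M^u\rangle$ through the theory of the Fukushima decomposition [5, §5.2], and then passes from almost every starting point to every starting point.

**What is new is a proof that needs none of these stages.** Like [2], it takes the process of [1] as given. It shows that the Neumann martingale problem (P3), in which no boundary term appears, already yields the local time and the decomposition. The local time is an explicit limit of occupation integrals, and all estimates hold at every starting point from the outset. Section 3 contains the whole proof. Section 4 shows that $\ell$ is the functional of [2] and derives, as consequences, the potential-theoretic statements on which [2] relies.

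The model is $L=d^2/dx^2$ on $[0,\infty)$. The functions $v_m=(1-e^{-mx})/m$ tend to $0$, yet $v_m'(0)=1$, and $-v_m''=me^{-mx}$ approximates the Dirac mass at $0$. Both $v_m-v_l$ and $u-u'(0)v_m$ satisfy the Neumann condition.

Boundary-layer test functions are classical. They occur in proofs of Tanaka's formula and in the work of Stroock and Varadhan [14]. That paper, and Kang and Ramanan [10], recover the reflection term for locally bounded drift from the *sub*martingale problem, which assumes information about non-Neumann test functions. The mollification in Lemma 1 is a standard extension device; see [9, §1.3]. General theorems deducing convergence of additive functionals from convergence of potentials are in [11, 12]; we do not use them.

## 3. Proof of the theorem

### The calculus lemma

Near $\Gamma$, the distance to $\partial\Omega$ is $C^2$ up to the boundary [7, Lemma 14.16; the proof is local]. Glue it to the constant $1$ by a partition of unity. This gives $h\in C^2(E)$ that equals the distance near $\Gamma$ and is positive on $E\setminus\Gamma$. Put
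$$Bu=(A\nabla u,\nabla h),\qquad k_m=me^{-mh}\quad(m\ge1).$$
On $\Gamma$ we have $\nabla h=-n$, so $Bu=-(A\nabla u,n)$ there. The normal coordinates $(z,s)\mapsto z-sn(z)$ have Jacobian $1+O(s)$ with respect to $d\nu\,ds$. Hence
$$\int_Efk_m\,dx\longrightarrow\int_\Gamma f\,d\nu\qquad(f\in C_c(E)).\tag{3}$$

Call a sequence of Borel functions $f_m$ **negligible** if $f_m\to0$ pointwise on $E\setminus\Gamma$ and $|f_m|\le C(1+|b|)1_K$ for a fixed constant $C$ and a fixed compact $K\subset E$.

**Lemma 1.** *For each $q\in C_c^1(E)$ there are $v_m\in C_c^2(E)$ such that $Bv_m=q$ on $\Gamma$, $\|v_m\|_\infty\to0$, and the sequences*
$$|\nabla v_m|\qquad\text{and}\qquad r_m:=Lv_m+qk_m$$
*are negligible. Moreover, $\sup_m\|\nabla v_m\|_\infty<\infty$.*

*Proof.* The function $a(h)+h$ is $C^1$ and positive on $E$. Put
$$g=\frac{q}{a(h)+h},\qquad \psi_m=\frac{1-e^{-mh}}m .$$
Then
$$0\le\psi_m\le\min(h,1/m),\qquad\nabla\psi_m=e^{-mh}\nabla h,\qquad L\psi_m=e^{-mh}Lh-k_ma(h).$$
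The natural choice for $v_m$ is $g\psi_m$. Since $g$ is only $C^1$, we mollify it at scale $\psi_m$.

Extend $g$ to a function in $C^1(\mathbb R^d)$. In flattened boundary charts one can use the reflection $3g(x',-x_d)-2g(x',-2x_d)$. Take $\eta\in C_c^\infty(\mathbb R^d)$ with integral $1$, and set
$$G(x,s)=s\int g(x-sy)\,\eta(y)\,dy.$$
Differentiating and integrating by parts in $y$ gives
$$\nabla_xG=\int g(x-sy)\nabla\eta(y)\,dy,\qquad G_s=\int g(x-sy)\big(\eta-\operatorname{div}(y\eta)\big)(y)\,dy.$$
Both expressions are $C^1$, so $G\in C^2(\mathbb R^{d+1})$. Multiply $G$ by a smooth cutoff in $x$ that equals $1$ on $\operatorname{supp}q$ and whose support meets $\overline\Omega$ in a compact set $K\subset E$. For $x\in E$ we still have
$$G(x,0)=0,\qquad G_s(x,0)=g(x).$$

Define $v_m(x)=G(x,\psi_m(x))$. Evaluating the derivatives of $G$ at $(x,\psi_m(x))$, the chain rule gives
$$\nabla v_m=\nabla_xG+e^{-mh}G_s\nabla h,$$
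$$r_m=L_xG+e^{-mh}\Big[2(A\nabla_xG_s,\nabla h)+e^{-mh}G_{ss}\,a(h)+G_sLh\Big]+k_m\big(q-G_s\,a(h)\big).$$
On $\Gamma$ we get $\nabla v_m=g\nabla h$, and so $Bv_m=g\,a(h)=q$.

The continuous functions $G$, $\nabla_xG$ and $\nabla_x^2G$ vanish at $s=0$. Their values at $(x,\psi_m(x))$ therefore tend to $0$ uniformly. This proves the assertions about $v_m$ and $\nabla v_m$, and shows that the first term of $r_m$ is negligible.

The second term is bounded by $Ce^{-mh}(1+|b|)1_K$. For the third,
$$|q-G_s\,a(h)|=|gh+(g-G_s)\,a(h)|\le C(h+\psi_m)1_K\le2Ch\,1_K,$$
and $k_mh=mh\,e^{-mh}$ is at most $1$ and tends to $0$ pointwise. So $r_m$ is negligible. ∎

### Two estimates

Choose compact sets $K_j\uparrow E$, each contained in the relative interior of the next. Choose $\chi_j\in C_c^2(E)$ with $1_{K_j}\le\chi_j\le1_{K_{j+1}}$. For a function $f$ and a continuous process $Z$, write
$$I_t(f)=\int_0^tf(X_s)\,ds,\qquad \|Z\|_j=\sup_{x\in K_j}\mathbb E_x\sup_{t\le j}|Z_t|.$$

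For $f\in\mathcal L^p(\mu)$, (P2) gives $\mathbb E_xI_t(|f|)\le e^tR_1|f|(x)<\infty$. The first estimate is
$$(f_m)\text{ negligible}\quad\Longrightarrow\quad\|I(|f_m|)\|_j\to0\ \text{ for every }j.\tag{4}$$
To see this, put $F_m=\sup_{l\ge m}|f_l|\in\mathcal L^p(\mu)$. Since $\mu(\Gamma)=0$, dominated convergence shows that the continuous functions $R_1F_m$ decrease to $0$ at every point of $E$. By Dini's theorem they do so uniformly on $K_j$.

The second estimate is that, for $w\in\mathcal N$,
$$\langle M^w\rangle=2I(a(w)),\qquad \mathbb E_x\sup_{s\le t}|M^w_s|^2\le8\,\mathbb E_xI_t(a(w)).\tag{5}$$
Indeed, $w^2\in\mathcal N$ and $L(w^2)=2wLw+2a(w)$. Compare (P3) for $w^2$ with Itô's formula for the square of the semimartingale $w(X)$. It follows that $\langle M^w\rangle-2I(a(w))$ is a continuous local martingale of finite variation, hence zero. The inequality is Doob's.

### Step 1. The local time

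Let $q\in C_c^1(E)$, and take $v_m,r_m$ from Lemma 1. The difference $w=v_m-v_l$ belongs to $\mathcal N$, and the definition of $M^w$ reads
$$I(qk_m)-I(qk_l)=M^w-w(X)+w(X_0)+I(r_m)-I(r_l).$$
We have $a(w)\le2a(v_m)+2a(v_l)$, and $a(v_m)$ is negligible. By (4) and (5), each term on the right tends to $0$ in every $\|\cdot\|_j$ as $m,l\to\infty$. Thus
$$\big(I(qk_m)\big)_m\ \text{ is Cauchy for every seminorm }\|\cdot\|_j.\tag{6}$$

Choose $m_1<m_2<\cdots$ with
$$\|I(\chi_jk_{m_{i+1}})-I(\chi_jk_{m_i})\|_i\le2^{-i}\qquad(j\le i).$$
Let $\Lambda$ be the set of paths on which, for every $j$,

* $I(\chi_jk_{m_i})$ converges locally uniformly on $[0,\infty)$ as $i\to\infty$, and
* $I_t(\chi_j|b|)<\infty$ for all $t$.

The set $\Lambda$ is shift-invariant. Since $\sum2^{-i}<\infty$ and $\chi_j|b|\in\mathcal L^p(\mu)$, we have $\mathbb P_x(\Lambda)=1$ for every $x\in E$.

Fix a path in $\Lambda$. If $T<\zeta$, the compact set $X([0,T])$ lies in some $K_j$. So the measures $k_{m_i}(X_s)\,ds$ have uniformly convergent distribution functions on $[0,T]$. Their weak limits on these intervals define an atomless Radon measure $\lambda$ on $[0,\zeta)$. Put
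$$\ell_t=\int_{[0,t\wedge\zeta)}\frac{\lambda(ds)}{\varrho(X_s)},\qquad J_t(f)=\int_0^tf(X_s)\,d\ell_s,$$
and set $\ell=0$ off $\Lambda$.

Let $f\in C_c(E)$. By (P1), $s\mapsto f(X_s)$ is continuous, and it vanishes near $\zeta$ if $\zeta<\infty$. Hence, on $\Lambda$,
$$J_t(f\varrho)=\lim_{i\to\infty}I_t(fk_{m_i})\qquad\text{for all }t\ge0.\tag{7}$$
Taking $f=\chi_j/\varrho$ shows that $J(\chi_j)$ is adapted and is additive on $\Lambda$. The same then holds for the increasing limit $\ell=\lim_jJ(\chi_j)$. So $\ell$ is a strict positive continuous additive functional.

If $f$ has compact support in $E\setminus\Gamma$, then $fk_m\to0$ uniformly. By (7), $\ell$ therefore increases only when $X\in\Gamma$. Finally, (6), (7) and Fatou's lemma give
$$\|I(qk_m)-J(q\varrho)\|_j\to0\qquad(q\in C_c^1(E),\ j\ge1).\tag{8}$$
In particular, $\|J(q\varrho)\|_j<\infty$.

### Step 2. Proof of (a)

Let $0\le f\in C_c(E)$ and $q\in C_c^1(E)$. The function $F=\int_0^tP_sf\,ds$ is continuous by (P2). By symmetry,
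$$\mathbb E_{f\mu}I_t(qk_m)=\int_EFq\varrho\,k_m\,dx.$$
Let $m\to\infty$, using (8) on the left and (3) on the right. This gives (1) for $g=q\varrho$. In each of $f$ and $q$ separately, both sides are integrals against Radon measures. So (1) extends to all nonnegative Borel $f$ and $g$.

### Step 3. Proof of (b)

Let $u\in C_c^2(E)$, and apply Lemma 1 to $q=Bu\in C_c^1(E)$. Since $\ell$ increases only on $\Gamma$,
$$N^u=I(Lu)+J(q\varrho).$$
By Step 1, $N^u$ and $M^u$ are finite, continuous and additive on $\Lambda$, and $N^u$ has integrable variation on bounded intervals.

The difference $u_m=u-v_m$ belongs to $\mathcal N$. By (4) and (8),
$$M^{u_m}=u_m(X)-u_m(X_0)-I(Lu)-I(qk_m)+I(r_m)\ \longrightarrow\ M^u$$
in every $\|\cdot\|_j$. By (5), applied to $u_m-u_l=v_l-v_m$, the convergence at each time also holds in $L^2(\mathbb P_x)$ for every $x\in E$. So $M^u$ is a square-integrable martingale.

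The sequence $a(u_m)-a(u)$ is negligible. Hence the martingales $(M^{u_m})^2-2I(a(u_m))$ converge at each time in $L^1(\mathbb P_x)$ to $(M^u)^2-2I(a(u))$. This gives $\langle M^u\rangle=2I(a(u))$.

### Step 4. Proof of (c) and (d)

On $\Lambda$, the integrals in (2) converge absolutely and are continuous and additive for $t<\zeta$. Define $M$ by (2). Put
$$\tau_j=j\wedge\inf\{t\ge0:X_t\notin K_j\}.$$
By (P1), $\tau_j<\zeta$ and $\tau_j\uparrow\zeta$. For $\xi\in\mathbb R^d$, the function $u(x)=\chi_{j+1}(x)\,(\xi,x)$ equals $(\xi,x)$ near $K_j$. Therefore
$$(\xi,M_{t\wedge\tau_j})=M^u_{t\wedge\tau_j}.$$
By (b), this is a martingale with quadratic variation $2I_{t\wedge\tau_j}((A\xi,\xi))$. Polarization gives (c).

These quadratic variations are bounded uniformly in the starting point, so (c) also holds under $\mathbb P_{\mu_0}$. Suppose now that $\zeta=\infty$ almost surely. Adjoin an independent $r$-dimensional Brownian motion $W'$. The matrix $\Pi=\sigma^\top A^{-1}\sigma$ is an orthogonal projection, and $\sigma\Pi=\sigma$. Set
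$$W_t=\frac1{\sqrt2}\int_0^t(\sigma^\top A^{-1})(X_s)\,dM_s+\int_0^t(\mathrm{Id}-\Pi)(X_s)\,dW'_s.$$
Its covariation matrix is $\int_0^t\big(\Pi+(\mathrm{Id}-\Pi)\big)(X_s)\,ds=t\,\mathrm{Id}$. By Lévy's theorem, $W$ is a Brownian motion. Moreover, $\sqrt2\,\sigma(X)\,dW=dM$. This proves (d) and completes the proof of the theorem. ∎

## 4. Complements

Nothing in this section is used above. It recovers the supplementary assertions of [2].

**Uniqueness of $\ell$.** Let $\ell'$ be another strict positive continuous additive functional satisfying (1). Put $D_t=\int_0^t\chi_j(X_s)\,d(\ell-\ell')_s$. By (1), $D_t$ is $\mathbb P_\mu$-integrable, and $\mathbb E_yD_t=0$ for $\mu$-a.e. $y$.

Take a bounded probability density $f>0$. By additivity and the Markov property, $D$ is a continuous $\mathbb P_{f\mu}$-martingale of finite variation. Hence $\mathbb P_y(D\equiv0)=1$ for $\mu$-a.e. $y$.

For any $x\in E$ and $s>0$ we have $P_s(x,\cdot)\ll\mu$, so $D$ is $\mathbb P_x$-a.s. constant on $[s,\infty)$. Letting $s\downarrow0$ and then $j\to\infty$ gives $\ell'=\ell$, $\mathbb P_x$-a.s. The Revuz relation used in [2] is the Laplace transform of (1). Thus $\ell$ is the local time of [2].

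**$N^u$ has zero energy.** In the notation of Step 3, part (b) applied to $v_m$ gives
$$N^u_t=I_t(Lu_m)+\big(v_m(X_t)-v_m(X_0)\big)-M^{v_m}_t.$$
The $\mathbb P_\mu$-second moments of the three terms are at most, respectively,
$$t^2\|Lu_m\|_{L^2(\mu)}^2,\qquad 2(v_m-P_tv_m,v_m)_{L^2(\mu)}\le2t\,\mathcal E(v_m,v_m),\qquad 2t\,\mathcal E(v_m,v_m).$$
The first is finite because $p\ge2$. Therefore
$$\limsup_{t\downarrow0}\frac1{2t}\mathbb E_\mu\big[(N^u_t)^2\big]\le4\,\mathcal E(v_m,v_m),$$
and the right side tends to $0$ by Lemma 1.

**Potentials of surface measure are bounded and continuous.** Fix $\alpha>0$. For bounded Borel $f\ge0$ with compact support in $E$, put
$$Uf(x)=\mathbb E_x\int_0^\infty e^{-\alpha t}f(X_t)\,d\ell_t.$$
Choose $q\in C_c^1(E)$ with $q\varrho\ge f$, and let $v=v_1$ be given by Lemma 1. Integrating $e^{-\alpha t}$ against $dM^v_t$ and taking expectations gives
$$U(q\varrho)=R_\alpha(\alpha v-Lv)-v\ \in\ C(E)\cap\mathcal L^p(\mu).$$
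In particular, $Uf\in\mathcal L^p(\mu)$. The continuous functions $e^{-\alpha t}P_tUf$ increase to $Uf$ as $t\downarrow0$, so $Uf$ is lower semicontinuous. The same holds for $U(q\varrho-f)$. Their sum is continuous, so both are continuous. The strong Markov property at the entrance time of $\operatorname{supp}f$ then gives $Uf\le\max_{\operatorname{supp}f}Uf<\infty$.

For $w\in D(\mathcal E)\cap C_c(\overline\Omega)$, Green's formula gives
$$\int_\Gamma|w|f\,d\nu\le-\mathcal E(v,|w|)-\int|w|\,Lv\,d\mu\le C\big(\mathcal E(w,w)+\|w\|_{L^2(\mu)}^2\big)^{1/2}.$$
So $f\nu$ has finite energy integral, and by (1) its $\alpha$-potential is $Uf$. In the terminology of [5], $f\nu\in S_{00}$. Taking $f=1_{K_j}$ and using $\tau_j\uparrow\zeta$ shows that $\nu$ is smooth in the strict sense.
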